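\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bV}{{\mathbf V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\rest}{{\restriction}}
\newcommand{\es}{{\langle\rangle}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}
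\DeclareMathOperator{\Levy}{Levy}

\begin{document}

\title{When old $([\omega]^{\aleph_0},\supseteq^*)$ is not proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a proper forcing adds a real and the old
$([\omega]^{\aleph_0},\supseteq^*)$ remains proper, then the old continuum
has cardinality $\aleph_1$ in the extension. Shelah proved non-properness
assuming $\gh<2^{\aleph_0}$, a condition on cardinal arithmetic, and a
variant of properness. None of these is needed here, and the bound
$\aleph_1$ is attained. We also show that Sacks forcing, Miller forcing and
each c.c.c.\ forcing adding a real preserve this properness exactly when CH
holds, and that Mathias forcing does so exactly when $\gh=\aleph_1$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction
\begin{quote}
[The results, earlier work, and notation for trees.]
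\end{quote}

\noindent \S1\quad Fans of models
\begin{quote}
[A game gives $\aleph_1$ disjoint ways to enlarge a finite chain of countable
models. They can be chosen so that a node with a prescribed trace is generic
for at most one of them (\ref{separate}).]
\end{quote}

\noindent \S2\quad Decoding a generic node
\begin{quote}
[We build a tree of models such that a node generic for a branch reveals
infinitely much about that branch (\ref{decode}). Given a new real, some
branch has no generic node (\ref{trees}).]
\end{quote}

\noindent \S3\quad Properness of $\bbP$ and the size of the old continuum
\begin{quote}
[We prove the main theorems, treat the standard forcing notions, and discuss
sharpness.]
\end{quote}

\section{Introduction}

We study when the forcing notion
$\bbP=(([\omega]^{\aleph_0})^{\bV},\supseteq^*)$ is proper in an extension of
$\bV$. Throughout, $\gc=2^{\aleph_0}$ and the distributivity number $\gh$ are
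computed in $\bV$. As in Shelah \cite{Sh}, $\Pr_1(\bbQ,\bbP)$ says that $\bbQ$
forces $\bbP$ to be proper, and $p\le q$ says that $q$ is stronger than $p$.

Under CH, Gitman \cite{Gm} proved $\Pr_1(\bbQ,\bbP)$ for every c.c.c.\ $\bbQ$.
Shelah \cite[1.1]{Sh} proved it, again under CH, for every $\bbQ$ which
preserves $\aleph_1$ and keeps the old reals non-meagre. His main theorem
\cite[1.7]{Sh} goes the other way. It assumes that $\lambda$ is regular, that
\[
\gh<\lambda\le\gc,\qquad
\cf([\alpha]^{\aleph_0},\subseteq)<\lambda\ \text{ for all }\alpha<\lambda,
\]
and that $\bbQ$ adds a real and is ``$\lambda$-newly proper''. It concludes
that $\bbQ$ forces $\bbP$ not to be proper. The proof uses the collapse of
$\gc$ to $\gh$ by $\bbP$. It gives nothing when $\gh=\gc>\aleph_1$, for
example under PFA, even if $\bbQ$ adds a single Cohen real. We cover all
values of $\gh$ and $\gc$, and all proper $\bbQ$.

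\begin{theorem}\label{main}
Let $\bW$ be a proper forcing extension of $\bV$ in which
$|\gc|\ge\aleph_2$. Then $\bbP$ is proper in $\bW$ if and only if $\bW$ has
no new real.

The same holds for every outer model $\bW$ in which $|\gc|\ge\aleph_2$ and
$([\gc]^{\aleph_0})^{\bV}$ is stationary.
\end{theorem}

The hypothesis $|\gc|\ge\aleph_2$ cannot be dropped over any ground model
(\ref{sharp}). Shelah's theorem also applies to some forcing notions which may
collapse $\gc$ to $\aleph_1$, such as Sacks forcing. For these we use a
countable version of his notion, defined in \ref{newly}.

\begin{theorem}\label{second}
If CH fails, every countably newly proper forcing forces that $\bbP$ is not
proper. This applies to Sacks, Miller and Laver forcing, and to every c.c.c.\
forcing adding a real.
\end{theorem}

The plan of finding a branch with no generic condition in a tree of models is
taken from \cite{Sh}, where the trees come from Rubin--Shelah \cite{RS}. Our
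game, and the coding of a real by interleaving, descend from the proofs by
Gitik \cite{Gi} and Veli\v{c}kovi\'c \cite{Ve} that a new real yields
stationarily many new countable subsets of $\omega_2$; see also
Veli\v{c}kovi\'c--Woodin \cite{VW}. When $\gh=\gc>\aleph_1$, a generic
condition need not enumerate the model, so it is not enough to make the model
new. Claim \ref{separate} and the tall case of \ref{decode} deal with this.
In a related direction, Yoshinobu \cite{Yo} showed that in any strictly larger
model with the same ordinals, \emph{some} old proper forcing is not proper.

\begin{notation}
$\bV\subseteq\bW$ are transitive models of ZFC with the same ordinals,
possibly equal. A set is \emph{old} if it lies in $\bV$, and
\emph{$\bV$-countable} if it is old and countable in $\bV$. Until the end of
\S2 we work in $\bW$. The cardinal $\chi$ is regular and large enough.

For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level, $\lev(t)$ for
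the level of $t$, and $t\rest\alpha$ for the node $\le t$ on level $\alpha$.
For incomparable $t,t'$, let $\Delta(t,t')$ be the least $\alpha$ with
$t\rest\alpha\ne t'\rest\alpha$.
\end{notation}

\begin{definition}
1) Let $T$ be a tree of height $\theta$ in which every node has extensions on
all higher levels and has two incomparable extensions. It is \emph{tall} if
$\cf(\theta)\ge\aleph_2$. It is \emph{wide} if $\cf(\theta)=\aleph_1$ and
every node has at least $\aleph_2$ immediate successors. It is \emph{large} if
it is tall or wide.

\noindent
2) Let $T\in N\prec\cH(\chi)$ with $N$ countable. The \emph{trace} of $p\in T$
is $\tr(p,N)=\{t\in T\cap N:t\le p\}$. We call $p$ \emph{totally generic} for
$N$ if its trace meets every dense $D\subseteq T$ with $D\in N$.

\noindent
3) A \emph{system} is a family $\langle N_s:s\in{}^{\omega>}\omega\rangle$ of
countable elementary submodels of $\cH(\chi)$, with $N_s\subseteq N_{s'}$
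whenever $s\subseteq s'$. For $x\in{}^\omega\omega$ let
$N_x=\bigcup_nN_{x\rest n}$.
\end{definition}

\begin{observation}\label{total}
Let $T$ be large, of height $\theta$, and let $T\in N\prec\cH(\chi)$ with $N$
countable.
\begin{enumerate}
\item Every $(N,T)$-generic node has an extension totally generic for $N$.
\item If $p$ is totally generic for $N$ and $\alpha\in N\cap\theta$, then
$p\rest\alpha$ is defined and belongs to $N$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), extend the node to a level above $\sup(N\cap\theta)$ and recall that
compatible nodes are comparable. For (2), use the dense set of nodes of level
at least $\alpha$.
\end{proof}

\begin{fact}[Balcar--Pelant--Simon \cite{BPS}]\label{base}
In $\bV$, the cardinal $\gh$ is regular and $\aleph_1\le\gh\le\gc$. Some dense
subset of $\bbP$, called a base tree, is a tree of height $\gh$ whose levels
are maximal antichains and whose nodes have $\gc$ immediate successors each.
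Forcing with $\bbP$ adds no sequence of ordinals of length less than $\gh$,
and makes $|\gc|=\gh$.
\end{fact}

\section{Fans of models}

Fix $H=\cH(\chi)$ and $z\in H$.

\begin{definition}
A \emph{state} is a finite sequence $\bar N=(N^0,\dots,N^m)$ of countable
elementary submodels of $H$ with $z\in N^0\subseteq\dots\subseteq N^m$.
A \emph{step} from $\bar N$ is a pair $(A,\bar L)$, where $\bar L$ is a state
of the same length and
\[
\omega_1\subseteq A\prec H,\qquad |A|=\aleph_1,\qquad A\in L^0,\qquad
L^i\cap A=N^i\ \text{ for all }i\le m.
\]
\end{definition}

Note that every member of $A$ of size at most $\aleph_1$ is a subset of $A$.

\begin{claim}\label{game}
There is a family $\cF$ of states, containing a state of length one, such that
for all $\bar N\in\cF$ and $a\in H$:
\begin{enumerate}
\item[(a)] there is $K$ with $a\in K$ and $\bar N\cat K\in\cF$;
\item[(b)] there is a step $(A,\bar L)$ from $\bar N$ with $a\in A$ and
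$\bar L\in\cF$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider the following game of length $\omega$. Player II opens with a state
of length one. In each round, I names some $a\in H$ and makes one of two
requests: to append a model $K\ni a$ to the current state, or to make a step
$(A,\bar L)$ from it with $a\in A$. The answer of II gives the next state. She
wins if she can always answer. The game is closed, hence determined. If II has
a winning strategy, let $\cF$ consist of the states which occur in plays
following it. So it suffices to defeat a given strategy $\sigma$ of I.

By induction on $n$ choose a continuous $\in$-chain
$\langle A_n^\xi:\xi<\omega_1\rangle$ of countable elementary submodels of
$(H,\in,\sigma)$, with union $A_n$, such that $z\in A^0_0$ and
$A_n\in A^0_{n+1}$. Then $\omega_1\subseteq A_n\subseteq A_{n+1}$. There is a
club $C\subseteq\omega_1$ such that $A^\xi_{n+1}\cap A_n=A^\xi_n$ for all
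$\xi\in C$ and all $n$.

Player II plays states $(A_n^{\xi_0},\dots,A_n^{\xi_m})$, where
$\xi_0<\dots<\xi_m$ are in $C$ and $n$ is the number of steps made so far. At
such a position the whole history is in $A_n$, hence so is the next $a$ given
by $\sigma$. She answers the first kind of request with $A^\xi_n$ for a large
$\xi\in C$. She answers the second with
$(A_n,(A_{n+1}^{\xi_0},\dots,A_{n+1}^{\xi_m}))$. Thus she defeats $\sigma$.
\end{proof}

Fix such a family $\cF$.

\begin{definition}
A \emph{fan} at $\bar N\in\cF$ is a sequence
$\langle(A_\xi,\bar L_\xi):\xi<\omega_1\rangle$ of steps from $\bar N$ such
that $\bar L_\xi\in\cF$, and $\bar L_\zeta\in A_\xi$ whenever $\zeta<\xi$.
\end{definition}

\begin{observation}\label{avoid}
There is a fan at every $\bar N\in\cF$. For any such fan and any countable set
$R$, all but countably many $\xi$ satisfy $L^i_\xi\cap R\subseteq N^i$ for
all $i$.
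\end{observation}

\begin{proof}
A fan is built by recursion using \ref{game}(b). If $\zeta<\xi$, then
$L^i_\zeta\cap L^i_\xi\subseteq A_\xi\cap L^i_\xi=N^i$. So for each $i$ the
sets $L^i_\xi\setminus N^i$ are pairwise disjoint.
\end{proof}

\begin{claim}\label{separate}
Let $\bar N\in\cF$ and let $T\in N^0$ be a tall tree of height $\theta$. Let
$w$ be the trace on $N^0$ of a node totally generic for $N^0$. There is a fan
at $\bar N$ such that every node above $w$ (that is, above all its members) is
totally generic for $L^0_\xi$ for at most one $\xi$.
\end{claim}

\begin{proof}
Let $a$ range over the countable subsets of $H$. The words ``large'' and
``cofinal'', applied to $a$, refer to inclusion, which is countably directed.
For each $a$ fix a step $(A_a,\bar L_a)$ from $\bar N$ with $a\subseteq A_a$
and $\bar L_a\in\cF$. Put $\beta_a=\sup(A_a\cap\theta)$. As $T$ is tall,
$\beta_a\in L^0_a\cap\theta$.

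Any two nodes of $L^0_a\cap T_{\beta_a}$ above $w$ have the same strict
predecessors. Otherwise they differ at a level in $A_a$, and so, by
elementarity, at a level in $A_a\cap L^0_a=N^0$. But $w$ has a node on each
such level. Let $d_a$ be this common set of predecessors, or $\emptyset$ if
there is no such node. Then $d_a\in L^0_a$, and $w\subseteq d_a$ unless
$d_a$ is empty.

If $y$ is above $w$ and totally generic for $L^0_a$, then
$d_a=\{y\rest\alpha:\alpha<\beta_a\}$ by \ref{total}(2). So it suffices to
find $\langle a_\xi:\xi<\omega_1\rangle$ such that, for $\zeta<\xi$:
\begin{enumerate}
\item[$(*)$] $\bar L_{a_\zeta}\in a_\xi$, and if $d_{a_\zeta}$ and $d_{a_\xi}$
are both nonempty, their union is not a chain.
\end{enumerate}
In Cases 1--3 each $a_\xi$ is chosen from a cofinal family, so the first
demand can be met. Let
\[
U=\{t\in T:t\in d_a\text{ for cofinally many }a\}.
\]

\smallskip\noindent
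\underline{Case 1}: $d_a=\emptyset$ for cofinally many $a$.
Use only such $a$.

\smallskip\noindent
\underline{Case 2}: $d_a\not\subseteq U$ for cofinally many $a$.
Choose $a_\xi$ together with $t_\xi\in d_{a_\xi}\setminus U$. Take $a_\xi$ so
large that $\lev(t_\zeta)\in a_\xi$ and $t_\zeta\notin d_{a_\xi}$ for all
$\zeta<\xi$. Then $d_{a_\xi}$ has a node other than $t_\zeta$ on the level of
$t_\zeta$.

\smallskip\noindent
\underline{Case 3}: Some level of $U$ is uncountable.
Take distinct nodes $t_\xi$ on this level of $U$, and choose $a_\xi$ with
$t_\xi\in d_{a_\xi}$.

\smallskip\noindent
\underline{Case 4}: None of the above. We derive a contradiction.
The levels of $U$ are countable, and $\emptyset\ne d_a\subseteq U$ for all
large $a$. Clearly $U$ is closed downwards. Each $t\in U$ has an extension in
$U$ on any higher level $\alpha$: take a large $a\ni\alpha$ with $t\in d_a$.

We now use Kurepa's argument for narrow trees. The function $\Delta$ takes
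only countably many values on $U$. Indeed, $\aleph_1$ pairs with distinct
values could all be extended to a single level of $U$, as
$\cf(\theta)\ge\aleph_2$, and that level is countable. Let $\alpha<\theta$ be
above all these values. For $t\in U\cap T_\alpha$, the nodes of $U$ comparable
with $t$ form a cofinal branch $B_t$ of $T$.

Take a large $a$ having $\alpha$ and all the $B_t$ as elements. Then
$d_a\subseteq B$ for some $B=B_t\in A_a$. Distinct cofinal branches in $A_a$
differ at a level in $A_a$, so $B$ is the only cofinal branch in $A_a$ which
includes $d_a$. Since $A_a,d_a\in L^0_a$, we get $B\in L^0_a\cap A_a=N^0$.
Hence the dense set $T\setminus B$ belongs to $N^0$ and must meet $w$. This
contradicts $w\subseteq d_a\subseteq B$.
\end{proof}

\section{Decoding a generic node}

\begin{theorem}\label{decode}
Assume that
\begin{enumerate}
\item[$\circledast$] $T\in\bV$ is a tree which is large in $\bW$, and
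$([\lambda]^{\aleph_0})^{\bV}$ is stationary in $\bW$, where
$\lambda=(|T|^{\aleph_0})^{\bV}$.
\end{enumerate}
Let $z\in\cH(\chi)$. Then there are a system
$\langle N_s:s\in{}^{\omega>}\omega\rangle$ with $T,z\in N_\es$, natural
numbers $k_s\le j_s$, and a function $\Phi:T\to\mathscr P(\omega)$ such that:
\begin{enumerate}
\item[(a)] $k_\es=0$ and $k_{s\cat i}=j_s+i+1$;
\item[(b)] $\Phi\in\bV$;
\item[(c)] if $x\in{}^\omega\omega$ and $p\in T$ is totally generic for $N_x$,
then $\Phi(p)$ is an infinite subset of
$J_x=\bigcup_n[k_{x\rest n},j_{x\rest n}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta$ be the height of $T$. If $T$ is wide, fix a cofinal set
$E\subseteq\theta$ of size $\aleph_1$ consisting of successor ordinals, and a
map $f:T\to\omega_2$ which sends the immediate successors of each node onto
$\omega_2$. Replacing $z$ by a tuple, we may assume that every elementary
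submodel containing $z$ contains $T$, and also $E,f$ in the wide case. Let
$H,\cF$ be as in \S1, and let $\chi'$ be regular and much larger than $|H|$.

Suppose that $X$ is old and $|X|^{\bV}\le\lambda$. By $\circledast$, any given
member of $\cH(\chi')$ lies in a countable $M\prec\cH(\chi')$ for which
$M\cap X$ is $\bV$-countable. In particular, every countable subset of $X$ is
covered by a $\bV$-countable set. This applies to $\theta$, to $T$, and to
$\cC=([T]^{\le\aleph_0})^{\bV}$.

In each case below we choose a countable $M\prec\cH(\chi')$ containing
$T,H,\cF,\cC$ and some further parameters, with $M\cap\cC$ being
$\bV$-countable. Enumerate $M\cap\cC$ in $\bV$, and let $c_k$ be the union of
the first $k+1$ sets. Then:
\begin{enumerate}
\item[$(*)_1$] $\langle c_k:k<\omega\rangle$ is old and increasing, each $c_k$
is in $M$, and each countable subset of $T$ which belongs to $M$ is included
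in some $c_k$.
\end{enumerate}
Let $h(t)=\min\{k:t\in c_k\}$ for $t\in\bigcup_kc_k=T\cap M$, and let $h(t)=0$
for other $t\in T$. Then $h\in\bV$. The numbers $k_s$ are always defined by
(a). Once $x$ is fixed, a subscript $n$ abbreviates $x\rest n$.

\medskip\noindent
\underline{The wide case}.
Take $(N)\in\cF$ and put $\delta=\sup(N\cap\theta)$. Choose a $\bV$-countable
$e$ with $E\cap N\subseteq e\subseteq\delta$, then $K\ni e$ with
$(N,K)\in\cF$, and then $M\ni(N,K)$.

We define $(N_s,K_s)\in\cF\cap M$, starting from $(N,K)$. Given $(N_s,K_s)$,
choose $j_s\ge k_s$ with $K_s\cap T\subseteq c_{j_s}$. Obtain
$(N_{s\cat i},K_{s\cat i})$ by a step from $(N_s,K_s)$, chosen in $M$, whose
first component includes $c_{k_{s\cat i}}$. Put
\[
\Phi(p)=\{h(p\rest\gamma):\gamma\in e\}
\]
if $\lev(p)\ge\delta$, and $\Phi(p)=\emptyset$ otherwise. Then $\Phi\in\bV$.

Let $p$ be totally generic for $N_x$. The function $h$ maps $T\cap K_0$ into
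$[0,j_0]$, and maps $T\cap K_{n+1}\setminus K_n$ into $(k_{n+1},j_{n+1}]$. For
$\gamma\in e$, the node $p\rest\gamma$ is a restriction of a member of $N_x$,
and $\gamma\in K_0$. So $p\rest\gamma\in\bigcup_nK_n$. Hence
$\Phi(p)\subseteq J_x$.

Fix $n$, and let $A$ be the first component of the step from $(N_n,K_n)$.
Since $A\in N_{n+1}$, there is $\eta\in N_{n+1}\cap\omega_2$ outside $A$, hence
outside $K_n$. The set $\{t:\lev(t)\in E,\ f(t)=\eta\}$ is dense and belongs
to $N_x$, so it has a member $t\le p$ in $N_x$. The first component of every
step includes $E$, so $E\cap N_x=E\cap N\subseteq e$. Thus $h(t)\in\Phi(p)$.
Also $t\notin K_n$, because $f(t)\notin K_n$, and so $h(t)>k_{n+1}$. As $n$ was
arbitrary, $\Phi(p)$ is infinite.

\medskip\noindent
\underline{The tall case}.

\smallskip\noindent
\underline{Step A}: Preparation.
Choose a countable $M'\prec\cH(\chi')$ containing $T,H,\cF$ such that
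$M'\cap\theta$ is $\bV$-countable. Let $\delta=\sup(M'\cap\theta)$. Let
$\bar\delta=\langle\delta_k:k<\omega\rangle\in\bV$ be an increasing sequence
of members of $M'$ with limit $\delta$. Put
\[
M^*=\{g(\xi):g\in M'\text{ is a function on }\omega_1,\ \xi<\omega_1\}.
\]
Then $M'\cup\omega_1\subseteq M^*\prec\cH(\chi')$ and $|M^*|=\aleph_1$. Since
$\cf(\theta)\ge\aleph_2$, we have $\sup(M^*\cap\theta)=\delta$, and every
subset of $\theta$ of size at most $\aleph_1$ which belongs to $M^*$ is
bounded below $\delta$. Choose $M$ as above with $M^*,\bar\delta\in M$. Note
that $M\cap M^*\prec\cH(\chi')$. Put
\[
\Phi(p)=\{h(p\rest\delta_k):k<\omega\text{ and }h(p\rest\delta_k)>k\}
\]
if $\lev(p)\ge\delta$, and $\Phi(p)=\emptyset$ otherwise. Then $\Phi\in\bV$.

Let $\langle(m_n,v_n):n<\omega\rangle$ list $\omega\times(T\cap M)$, with each
pair appearing infinitely often and with $m_n\le n$.

\smallskip\noindent
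\underline{Step B}: The construction.
We choose states $\bar N_s\in\cF\cap M\cap M^*$ of length $|s|+1$ and numbers
$k_s\le l_s\le j_s$. Writing $N_s=N^0_s$ and $\gamma_s=\delta_{l_s}$, we
require $N_s\cap\theta\subseteq\gamma_s$. Start with any such $\bar N_\es$
and $l_\es$.

Suppose that $\bar N_s$ and $l_s$ are given, and let $n=|s|$. A
\emph{candidate at $s$} is a node $y\in T_{\gamma_s}\cap M^*$ which is totally
generic for $N_s$ and satisfies
\[
y\rest\gamma_{s\rest m_n}=v_n,\qquad
y\rest\gamma_{s\rest r}\in c_{l_{s\rest r}}\ \text{ for }m_n\le r\le n.
\]
Every candidate lies in $c_{l_s}\subseteq M$. If there is a candidate, fix
one and let $w_s\in M\cap M^*$ be its trace on $N_s$.

By \ref{game}(a), there is in $M$ a sequence
$\langle K_{s,k}:k<\omega\rangle$ with $\bar N_s\cat K_{s,k}\in\cF\cap M^*$
and $\delta_0,\dots,\delta_k\in K_{s,k}$. By $(*)_1$, we can choose
$j_s\ge l_s$ such that
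\begin{enumerate}
\item[$(*)_2$] $T\cap K_{s,k}\subseteq c_{j_s}$ for all $k<\omega$.
\end{enumerate}

Now let $s'=s\cat i$. In $M\cap M^*$ choose a fan
$\langle(A_\xi,\bar L_\xi):\xi<\omega_1\rangle$ at the state
$\bar K=\bar N_s\cat K_{s,k_{s'}}$. If $w_s$ is defined, take a fan as in
\ref{separate} for $w_s$. By Step A, there is $l_{s'}\ge k_{s'}$ such that
$L^0_\xi\cap\theta\subseteq\gamma_{s'}$ for \emph{all} $\xi$. Next choose a
countable $R_{s'}\prec H$ in $M$ which includes $N_s\cup c_{l_{s'}}$. By
\ref{avoid} and the choice of the fan, all but countably many $\xi$ satisfy:
\begin{enumerate}
\item[$(*)_3$] $L^r_\xi\cap R_{s'}\subseteq K^r$ for each coordinate $K^r$ of
$\bar K$;
\item[$(*)_4$] if $w_s$ is defined, no member of $c_{l_{s'}}$ above $w_s$ is
totally generic for $L^0_\xi$.
\end{enumerate}
Take such a $\xi$ in $M$ and let $\bar N_{s'}=\bar L_\xi$. This state is in
$M$, and it is in $M^*$ because $\omega_1\subseteq M^*$.

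\smallskip\noindent
\underline{Step C}: Every candidate at $s$ has trace $w_s$ on $N_s$.

Suppose that candidates $y,y'$ have different traces, and let $n=|s|$. They
differ at a level in $N_s$, so $\alpha=\Delta(y,y')\in N_s$ by
\ref{total}(2). Both extend $v_n$, so $\alpha>\gamma_{s\rest m_n}$ and
$\alpha\notin N_{s\rest m_n}$. Thus for some $r$ with $m_n<r\le n$ we have
$\alpha\in N_{s\rest r}\setminus N_{s\rest(r-1)}$. Now
$\alpha<\gamma_{s\rest r}$, so
\[
\alpha=\Delta(y\rest\gamma_{s\rest r},\,y'\rest\gamma_{s\rest r}).
\]
Both arguments lie in $c_{l_{s\rest r}}$. Hence $\alpha\in R_{s\rest r}$,
contradicting $(*)_3$.

\smallskip
For the rest of the proof fix $x$, and a node $p$ totally generic for $N_x$.

\smallskip\noindent
\underline{Step D}: $\Phi(p)\subseteq J_x$.

The first component $A$ of the step leading to $\bar N_{n+1}$ contains
$\delta_{k_{n+1}}$, and $\sup(A\cap\theta)\in N_{n+1}$. So
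$\sup(N_x\cap\theta)=\delta$. By \ref{total}(2), each $u_k=p\rest\delta_k$ is
defined and is the restriction to $\delta_k$ of a member of $N_x$. In
particular $u_k\in M\cap M^*$.

Let $K_n^+=\bigcup_{r>n}N^{n+1}_r$. This is the final value of the coordinate
which began as $K_{x\rest n,k_{n+1}}$. We have $N_x\subseteq K^+_n\prec H$, so
$u_k\in K^+_n$ for $k\le k_{n+1}$. Since $c_{k_{n+1}}\subseteq R_r$ for all
$r>n$, conditions $(*)_3$ and $(*)_2$ give
\[
K^+_n\cap c_{k_{n+1}}\subseteq T\cap K_{x\rest n,k_{n+1}}\subseteq c_{j_n}.
\]
Suppose that $h(u_k)>k$ and $h(u_k)\notin J_x$. Then $j_n<h(u_k)<k_{n+1}$ for
some $n$. So $k<k_{n+1}$, and
$u_k\in K^+_n\cap c_{k_{n+1}}\subseteq c_{j_n}$, a contradiction.

\smallskip\noindent
\underline{Step E}: $\Phi(p)$ is infinite.

Otherwise $h(u_k)\le k$ for all large $k$. Put $y_n=p\rest\gamma_n=u_{l_n}$,
and fix $m$ such that $y_n\in c_{l_n}$ for all $n\ge m$.

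We first show that $y_n$ is totally generic for $N_n$ when $n\ge m$. Let
$D\in N_n$ be dense, and let $t$ be the least member of $D$ with $t\le p$. It
is definable from $T$, $D$ and any member of $D\cap\tr(p,N_x)$, so
$t\in N_x$. Suppose that $t\in N_r\setminus N_{r-1}$ for some $r>n$. Then
$\lev(t)<\gamma_r$, so $t$ is definable from $T,D,y_r$. All three belong to
$R_r$, so $t\in R_r$, contradicting $(*)_3$. Therefore $t\in N_n$, and so
$t\le y_n$.

Now choose $n$ with $(m_n,v_n)=(m,y_m)$. Then $y_n$ is a candidate at
$x\rest n$, and by Step C its trace is $w_{x\rest n}$. So $y_{n+1}$ is a
member of $c_{l_{n+1}}$ which is above $w_{x\rest n}$ and totally generic for
$N_{n+1}$. This contradicts $(*)_4$.
\end{proof}

The new real enters only through the next claim.

\begin{claim}\label{intervals}
Assume that $\bW$ has a new real. Let $\langle I_n:n<\omega\rangle$ partition
$\omega$ into consecutive nonempty finite intervals. Then for some infinite
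$S\subseteq\omega$, the set $\bigcup_{n\in S}I_n$ has no infinite old subset.
\end{claim}

\begin{proof}
Suppose not. Take infinite old sets $Y_0\subseteq\bigcup_nI_{4n}$ and
$Y_1\subseteq\bigcup_nI_{4n+2}$. In $\bV$, partition $\omega$ into finite
intervals $Q_i$, each meeting both $Y_0$ and $Y_1$. Each $Q_i$ then includes
some $I_{n(i)}$. Let $\rho\in{}^\omega2$ be new, and let $Z\subseteq\omega$ be
the set of codes of its finite initial segments, under a recursive coding.
Take an infinite old $Y\subseteq\bigcup_{i\in Z}I_{n(i)}$. Then
$\{i:Y\cap Q_i\ne\emptyset\}$ is an infinite old subset of $Z$. Hence
$\rho\in\bV$, a contradiction.
\end{proof}

\begin{theorem}\label{trees}
Assume $\circledast$ of \ref{decode}, and that $\bW$ has a new real. For every
$z\in\cH(\chi)$ there is a countable $N\prec\cH(\chi)$ containing $T,z$ for
which there is no $(N,T)$-generic node. So $T$ is not proper in $\bW$.
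\end{theorem}

\begin{proof}
Apply \ref{decode}. As $k_{s\cat i}>k_s+i$, only finitely many $s$ have $k_s$
below any given bound. Choose $0=b_0<b_1<\cdots$ such that $k_s\le b_n$
implies $j_s<b_{n+1}$. Let $S=\{n_1<n_2<\cdots\}$ be given by \ref{intervals}
for $I_n=[b_n,b_{n+1})$; we may assume $n_1>0$. By \ref{decode}(a), we can
define $x$ recursively so that $k_{x\rest r}=b_{n_r}$ for all $r\ge1$. Then
$J_x\subseteq I_0\cup\bigcup_{n\in S}I_n$, so $J_x$ has no infinite old
subset. By \ref{decode}(b),(c), no node is totally generic for $N_x$. By
\ref{total}(1), $N=N_x$ is as required.
\end{proof}

For example, the tree $({}^{\omega_2>}2)^{\bV}$ is not proper after one Cohen
real is added.

\begin{conclusion}\label{perfect}
Let $T$ be any large tree and let $z\in\cH(\chi)$. There is a system with
$T,z\in N_\es$ such that no node is totally generic for both $N_x$ and $N_y$
when $x\ne y$. In particular, a proper large tree has at least $2^{\aleph_0}$
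nodes.
\end{conclusion}

\begin{proof}
Apply \ref{decode} with both models equal to the current universe, so that
$\circledast$ holds. Enumerate ${}^{\omega>}\omega$ in type $\omega$, with each
sequence after its initial segments. Along this enumeration define
$\pi(\es)=\es$ and $\pi(s\cat i)=\pi(s)\cat i'$, taking $i'$ so large that the
intervals $[k_{\pi(s)},j_{\pi(s)}]$ are pairwise disjoint. For $x\ne y$ the
corresponding unions of intervals have finite intersection. By
\ref{decode}(c), the system $\langle N_{\pi(s)}:s\in{}^{\omega>}\omega\rangle$
is as required. The last statement follows from \ref{total}(1).
\end{proof}

\section{Properness of $\bbP$ and the size of the old continuum}

Fix a base tree $T\in\bV$ as in \ref{base}. It is dense in $\bbP$, so in any
outer model $T$ is proper if and only if $\bbP$ is.

\begin{proof}[Proof of Theorem \ref{main}]
Proper forcing keeps $([\gc]^{\aleph_0})^{\bV}$ stationary, so it suffices to
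prove the second statement. If there is no new real, then $\bbP$ is
$\sigma$-closed in $\bW$, hence proper.

Suppose there is a new real. By stationarity, countable subsets of $\gh$ are
covered by $\bV$-countable sets, so $\cf^{\bW}(\gh)>\aleph_0$. In $\bW$, each
node of $T$ has $|\gc|\ge\aleph_2$ immediate successors. So $T$ is large in
$\bW$. As $(|T|^{\aleph_0})^{\bV}=\gc$, Theorem \ref{trees} applies.
\end{proof}

From now on we work in $\bV$. The next definition adapts \cite[1.4]{Sh} to
countable systems. By ``$\bbQ$ adds a real'' we mean that every condition
forces this.

\begin{definition}\label{newly}
$\bbQ$ is \emph{countably newly proper} if the following holds for all large
enough regular $\chi$. For every system with $\bbQ\in N_\es$ and every
$q\in\bbQ\cap N_\es$, some $q'\ge q$ forces that there is
$x\in{}^\omega\omega\setminus\bV$ such that the generic filter meets
$D\cap N_x$ for every dense open $D\subseteq\bbQ$ in $N_x$.
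\end{definition}

\begin{claim}\label{examples}
Sacks, Miller and Laver forcing are countably newly proper. So is every
c.c.c.\ forcing adding a real.
\end{claim}

\begin{proof}
We follow the idea of \cite[1.6]{Sh}. In the c.c.c.\ case every condition is
generic for every $N_s$, so $q'=q$ and any new $x$ will do.

In the other cases conditions are trees. For Miller forcing we use the trees
whose splitting nodes all split infinitely. Write $q^{[t]}$ for the set of
nodes of $q$ comparable with $t$. Let $s$ range over ${}^{\omega>}2$ for Sacks
forcing, and over ${}^{\omega>}\omega$ otherwise. By bookkeeping, choose dense
open sets $D_s\in N_s$ so that, along any $x$, the sets $D_{x\rest n}$ list
all the dense open sets in $N_x$.

We choose conditions $q_s\in N_s$ with stems $t_s$. Let $q_\es\subseteq q$,
and let $q_{s\cat i}\subseteq q_s^{[t]}$, where $t$ is the $i$-th immediate
successor of $t_s$ in $q_s$. For Sacks and Miller forcing, require
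$q_s\in D_s$. For Laver forcing, shrink without lengthening the stem so that
every branch of $q_s$ passes through some $t$ with $q_s^{[t]}\in D_s$. This
is possible by the standard rank argument for Laver trees.

The downward closure $q'$ of the set of all $t_s$ is a condition stronger than
$q$, and $(q')^{[t_s]}\subseteq q_s$. If $q'$ is in the generic filter $G$, the
generic real is $\bigcup_nt_{x\rest n}$ for a unique $x$. This $x$ is new, and
$q_{x\rest n}\in G$ for all $n$. So $G$ meets $D_{x\rest n}\cap N_{x\rest n}$.
In the Laver case this uses that the property of the branches of $q_s$
persists in $\bV[G]$, by absoluteness of well-foundedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
As CH fails, $T$ is large in $\bV$. Let $\bbQ$ be countably newly proper and
let $q\in\bbQ$. Take a system as in \ref{perfect} for $z=(\bbQ,q)$, and then
$q'\ge q$ as in \ref{newly}. Let $G\ni q'$ be generic, and let $x$ be the new
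branch. The model $N_x[G]=\bigcup_nN_{x\rest n}[G]$ is a countable elementary
submodel of $\cH(\chi)^{\bV[G]}$. By the choice of $x$, we have
$N_x[G]\cap T=N_x\cap T$.

Suppose that $T$ is proper in $\bV[G]$, and take an $(N_x[G],T)$-generic node
$p$. Since $\bigcup_sN_s$ is $\bV$-countable, we may extend $p$ so that its
level is above those of all nodes in $N_x$. Then $x$ belongs to
\[
X=\{y\in{}^\omega\omega:\tr(p,N_y)\text{ meets every dense }D\subseteq T
\text{ in }N_y\}.
\]
This is a $G_\delta$ set with an old code, because $p$ and the system are old.
By \ref{perfect}, $\bV$ satisfies $X\subseteq\{y_0\}$ for some $y_0$. This
statement is $\mathbf\Pi^1_1$, so it holds in $\bV[G]$. Thus $x=y_0$ is old, a
contradiction. So $q'$ forces that $\bbP$ is not proper, and $q$ was
arbitrary. The examples are given by \ref{examples}.
\end{proof}

\begin{conclusion}
The following are equivalent:
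\begin{enumerate}
\item[(a)] CH;
\item[(b)] $\Pr_1(\bbQ,\bbP)$ for every c.c.c.\ $\bbQ$;
\item[(c)] $\Pr_1(\bbQ,\bbP)$ for some proper $\bbQ$ which adds a real and
preserves $\aleph_2$;
\item[(d)] $\Pr_1(\bbQ,\bbP)$ for Sacks forcing;
\item[(e)] $\Pr_1(\bbQ,\bbP)$ for Miller forcing.
\end{enumerate}
\end{conclusion}

\begin{proof}
(a)$\Rightarrow$(b) is Gitman's theorem, Cohen forcing gives
(b)$\Rightarrow$(c), and \ref{main} gives (c)$\Rightarrow$(a). Sacks and Miller
forcing are proper and keep the old reals non-meagre (see \cite{BJ}), so (a)
implies (d) and (e) by \cite[1.1]{Sh}. The converses follow from \ref{second}.
\end{proof}

\begin{conclusion}
Mathias forcing preserves the properness of $\bbP$ if and only if
$\gh=\aleph_1$.
\end{conclusion}

\begin{proof}
Mathias forcing is equivalent to $\bbP$ followed by a $\sigma$-centered
forcing \cite{Ma}. If $\gh=\aleph_1$, the first stage adds no real and forces
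CH, so Gitman's theorem applies to the second stage. If $\gh\ge\aleph_2$, both
stages preserve $\aleph_2$, so \ref{main} applies.
\end{proof}

The next claim shows that the bound in \ref{main} is attained, and that
collapsing $\gc$ to $\aleph_1$ is not by itself sufficient.

\begin{claim}\label{sharp}
1) $\Levy(\aleph_1,\gc)$ followed by Cohen forcing preserves the properness of
$\bbP$.

\noindent
2) If CH fails, then Cohen forcing followed by any proper forcing, such as
$\Levy(\aleph_1,\gc)$, destroys it.
\end{claim}

\begin{proof}
1) The collapse adds no real and forces CH. Apply Gitman's theorem.

2) In the Cohen extension, let $H=\cH(\chi)$ and let $S$ be the set of
countable $N\prec H$ containing $T$ which have no totally generic node. This
set is stationary: given a club $C$, apply \ref{trees} with a larger $\chi$
and $z=(H,C)$, and intersect the resulting model with $H$. It stays stationary
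in a further proper extension. There, take a countable elementary submodel
$N'$ of a large $\cH(\chi')$ with $N'\cap H\in S$. As $\cf(\gh)$ is still
uncountable, an $(N',T)$-generic node would extend to a node totally generic
for $N'$, and hence for $N'\cap H$. So there is none.
\end{proof}

For arbitrary outer models we have the following.

\begin{claim}\label{outer}
Let $\bW$ be any outer model in which $\bbP$ is proper and
$|\gc|\ge\aleph_2$. Then $\bW\models|\gc|=2^{\aleph_0}$. If moreover
$\gc=\aleph_2^{\bV}$ or $\gh=\aleph_1^{\bV}$, then $\bW$ has no new real.
\end{claim}

\begin{proof}
In $\bV$, fix $f:T\to\gc$ mapping the immediate successors of each node onto
$\gc$. Now work in $\bW$. By density, $f$ takes every value along a generic
branch, even on a prescribed cofinal set of successor levels. As $T$ preserves
$\aleph_1$, it follows that $\cf(\gh)>\aleph_0$. So $T$ is large, and
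\ref{perfect} gives $|\gc|=2^{\aleph_0}$.

For the rest, by \ref{main} it suffices to show that
$([\gc]^{\aleph_0})^{\bV}$ is stationary. Let $F:[\gc]^{<\omega}\to\gc$ be
given. If $\gc=\aleph_2^{\bV}$, then $\aleph_1$ and $\aleph_2$ are preserved.
Take an uncountable $\alpha<\gc$ closed under $F$. In any old continuous
$\omega_1$-chain of countably infinite sets with union $\alpha$, some member
is closed under $F$. If $\gh=\aleph_1^{\bV}$, then $\aleph_1$ is preserved.
Take a countable $N\prec\cH(\chi)$ containing $T,f,F$, and $p$ totally generic
for $N$. Then $N\cap\gc=\{f(p\rest\alpha):\alpha<N\cap\omega_1\}$ is
$\bV$-countable and closed under $F$.
\end{proof}

\begin{discussion}
We do not know whether the stationarity hypothesis in the second part of
\ref{main} can always be omitted. Also, we have not shown that
$\lambda$-newly proper implies countably newly proper. So \cite[1.7]{Sh} may
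still cover further forcing notions which are improper or collapse $\gc$ to
$\aleph_1$.
\end{discussion}

\end{document}
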